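# Short-wavelength instability of spin-mixing oscillations in spin-1 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability of spin-mixing oscillations in a homogeneous spin-1 condensate is determined at short wavelengths, for arbitrary magnetization and nonzero quadratic Zeeman energy. It has been conjectured that a condensate below a field-dependent size is stable whatever its initial state. It is shown that no such size exists: every periodic oscillation has infinitely many instability bands, and every sufficiently small condensate has an unstable initial state. At large kinetic energy $\epsilon$, the growth rates and widths of the strongest bands are of exact order $\epsilon^{\sigma}e^{-2\tau\epsilon}$. Here $\tau$ is the imaginary half-period of the oscillation and $\sigma=\mathrm{Re}\sqrt{5+4g_0/g_2}$. These results hold for all but two values of the interaction ratio $g_0/g_2$. An explicit bound on the growth rate, valid for all initial states, is proved in place of the conjecture. The lowest bands that violate the conjecture at high field are calculated for $^{87}$Rb and $^{23}$Na.

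## I. Introduction

Spin-changing collisions make the Zeeman populations of a spinor condensate [1] oscillate coherently [2]. The oscillations are usually described in the single-mode approximation, which presupposes that spatial perturbations do not grow. Their stability at zero field was analyzed in Ref. [3]. For states with constant populations in a nonzero field, Ref. [4] arrived at the phenomenological rule that only ground states are stable. Instabilities of a stationary sodium state were classified in Ref. [5].

Mäkelä, Johansson, Zelan, and Lundh [6] solved the Bogoliubov problem for states whose spin is parallel to the field. From energy arguments and a numerical study of one oscillating state, they conjectured that a condensate smaller than

$$
\lambda=\frac{2\pi\hbar}{\sqrt{2m(|g_2|n-g_2n+q)}} \tag{1}
$$

is essentially stable for every initial state. Here $n$ is the density, $g_2$ the spin-dependent coupling, and $q\ge0$ the quadratic Zeeman energy. The only exceptions they found were weak instabilities of sodium at $q\lesssim1.5g_2n$. The approach was later extended to spin-2 and toroidal condensates [7].

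In harmonic traps, resonances between spin dynamics and spatial modes are now known to break the single-mode approximation [8]. Wills, Blume, and Guan [9] recently described them by a coupled-channel theory in which mode energies match multiples of $2q$. Parametric bands driven by Josephson or Rabi oscillations have also been found in two-component systems [10]. These works treat individual resonances numerically or perturbatively. They do not decide whether the unstable wavelengths of a spin-mixing state have a lower bound. Elliptic coefficients such as those arising here can produce only finitely many bands, as they do in the Lamé equation with integer index.

In the present paper we prove that there is no lower bound, for any oscillating state, and we find the exact order of the growth rates. We also prove a state-independent size criterion for a prescribed growth rate. The relation between exponentially narrow gaps and complex singularities is classical [11]. We also use Krein's theory of periodic Hamiltonian systems [12], a local form of the trace formulas for periodic Dirac operators [13], and the idea of exponentially accurate averaging [14]. The main new step is an exact solution of the spin-1 Bogoliubov equations at a complex-time pole of the orbit. It shows that the exponentially small coupling does not vanish.

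Sections II and III set up the spin dynamics and the stability problem. Section IV contains the three theorems. Section V treats the lowest bands at high field, Sec. VI applies the results to a ring, and Sec. VII concludes. The longer proofs are in the appendices.

## II. Dynamics of a homogeneous condensate

We set $\hbar=1$ and remove the linear Zeeman term by a rotation about the $z$ axis. In the Cartesian spin basis, $(\hat F_\nu)_{ab}=-i\varepsilon_{\nu ab}$, the Gross-Pitaevskii equation is

$$
i\partial_t\psi=-\frac{\nabla^2\psi}{2m}+(g_0+g_2)(\psi^\dagger\psi)\psi-g_2(\psi\cdot\psi)\bar\psi+Q\psi ,
$$

where $Q=q\,\mathrm{diag}(1,1,0)$ and the dot product is bilinear. We write

$$
c=g_2n,\quad c_0=g_0n,\quad g=\frac{g_0}{g_2},\quad \mu=\sqrt{5+4g},\quad \sigma=\mathrm{Re}\,\mu\ge0 .
$$

A homogeneous solution is $\psi=\sqrt n\,e^{-i(c_0+c)t}\zeta(t)$ with $|\zeta|=1$. With $\eta=\bar\zeta$, $A=\zeta\cdot\zeta$, and $B=\eta\cdot\eta$, it obeys

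$$
i\dot\zeta=Q\zeta-cA\eta,\qquad -i\dot\eta=Q\eta-cB\zeta. \tag{2}
$$

For complex $t$ all quantities are defined by analytic continuation. The spin vector is $\mathbf f=-i\eta\times\zeta$, with $f^2=1-AB$. The $m_F=0$ population is $\rho_0=\eta_z\zeta_z$. Both $f_z$ and

$$
E=\tfrac12c(1-AB)+q(1-\rho_0) \tag{3}
$$

are conserved.

Let $cq\neq0$, let $\Theta$ be the relative spinor phase, and put $e(x)=E-cf_z^2/2-q(1-x)$. The standard reduction [2] reads

$$
\begin{aligned}
e(\rho_0)&=c\rho_0\Big[1-\rho_0+\sqrt{(1-\rho_0)^2-f_z^2}\,\cos\Theta\Big],\\
\dot\rho_0&=-2c\rho_0\sqrt{(1-\rho_0)^2-f_z^2}\,\sin\Theta .
\end{aligned} \tag{4}
$$

Hence $\dot\rho_0^2=P(\rho_0)$, where

$$
P(x)=4\left[2cx(1-x)e(x)-e(x)^2-c^2f_z^2x^2\right]=-8cq\,x^3+\dots
$$

We call a state *oscillating* if $\rho_0(t)$ is periodic and not constant. Then $P$ has three distinct real roots. Let $x_b$ be the middle root, $x_a$ the other turning point, and $x_c$ the third root. With a suitable time origin,

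$$
\rho_0=x_a+(x_b-x_a)\,\mathrm{sn}^2(\nu t,k_e),\qquad \nu^2=2cq(x_a-x_c),\quad k_e^2=\frac{x_b-x_a}{x_c-x_a}. \tag{5}
$$

The period $T$ and the imaginary half-period $\tau$ are complete elliptic integrals,

$$
T=\frac{2K(k_e)}{\nu},\qquad \tau=\frac{K(\sqrt{1-k_e^2})}{\nu}. \tag{6}
$$

The poles of $\rho_0$ nearest to the real axis are at $\pm i\tau+T\mathbb Z$.

Where $\dot\rho_0\ne0$, Eq. (4) determines $\Theta$. The state therefore returns after one period up to a symmetry: $\zeta(t+T)=V\zeta(t)$, where $V$ is a phase times a rotation about $z$. At the same points $\partial E/\partial\Theta\neq0$, so the orbit belongs to an analytic family parametrized by $E$ at fixed $f_z$.

Two further facts follow by continuing $P$ to $E\to\infty$, where its roots are asymptotic to $-E/q$ and $\pm\sqrt{-E/2c}$.

* The discriminant of $P$ is a nonzero polynomial in $E$ for each $f_z$. Almost every state is therefore oscillating.
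* The integral of $dx/\sqrt P$ over any fixed cycle is $O(E^{-1/2}\ln E)$. Since $T$ is such an integral, it cannot be constant on an interval of $E$. The zeros of $\partial T/\partial E$ are therefore isolated.

## III. Stability of oscillating states

We replace $\zeta$ by $\zeta+u e^{i\mathbf k\cdot\mathbf r}+\bar v e^{-i\mathbf k\cdot\mathbf r}$ and put $\epsilon=k^2/2m$. To first order,

$$
\begin{aligned}
i\dot u&=(\epsilon+Q)u+(c_0+c)(\eta\cdot u+\zeta\cdot v)\zeta-2c(\zeta\cdot u)\eta-cAv,\\
-i\dot v&=(\epsilon+Q)v+(c_0+c)(\eta\cdot u+\zeta\cdot v)\eta-2c(\eta\cdot v)\zeta-cBu .
\end{aligned} \tag{7}
$$

With $w=(u,v)$ and $J=\mathrm{diag}(1_3,-1_3)$, this is $\dot w=-iJ[\epsilon+\mathcal H(t)]w$, where $\mathcal H(\bar t)^\dagger=\mathcal H(t)$. For any two solutions, $w_1(\bar t)^\dagger Jw_2(t)$ is constant. We label the $u$ and $v$ blocks by $+$ and $-$.

The growth rate $\gamma(\epsilon)$ is the largest value of $\limsup_{t\to\infty}t^{-1}\ln|w(t)|$ over solutions. We call $\epsilon$ unstable if $\gamma(\epsilon)>0$. The supremum of $\gamma(\epsilon)$ over all homogeneous initial states is denoted by $\gamma_{\max}(\epsilon)$.

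For an oscillating state let $\mathcal V=\mathrm{diag}(V,\bar V)$. A fundamental matrix $\Phi$ of Eq. (7) defines a Floquet matrix $M$ through

$$
\mathcal V^{-1}\Phi(t+T)=\Phi(t)M. \tag{8}
$$

The spectral radius of $M$ is $e^{\gamma T}$. If $\Phi^\dagger J\Phi=J$ on the real axis, then $M$ is $J$-unitary: $M^\dagger JM=J$.

## IV. Analytical results

### A. Instability bands of a given state

In Secs. IV A and IV C we assume

$$
cq\ne0,\qquad g\ne-1,\ -5/4. \tag{9}
$$

The notation $x\asymp y$ means that $x/y$ lies between two positive constants. These may depend on the state and on $c,c_0,q$.

**Theorem 1.** *For every oscillating state, as $\epsilon\to\infty$,*

$$
\max_{\epsilon\le\epsilon'\le\epsilon+2\pi/T}\gamma(\epsilon')\asymp\epsilon^\sigma e^{-2\tau\epsilon}. \tag{10}
$$

*The measure of the unstable subset of $[\epsilon,\epsilon+2\pi/T]$ has the same order.*

In particular, every oscillating state of an unbounded condensate is unstable, in accordance with the rule of Ref. [4].

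Fix an oscillating state with parameters $E_0,T_0,\tau_0$, and a sequence $\epsilon_j\to\infty$. Put $\delta_j=\epsilon_j^\sigma e^{-2\tau_0\epsilon_j}$. We can move through the resonances by varying either the wavelength or the state:

$$
\begin{aligned}
&\text{(i)}\quad \epsilon=\epsilon_j+z/T_0, && E=E_0;\\
&\text{(ii)}\quad \epsilon=\epsilon_j, && E=E_0+z/[\epsilon_jT'(E_0)].
\end{aligned}
$$

Scan (ii) keeps $f_z$ fixed and requires $T'(E_0)\neq0$. In both scans $\epsilon T=\epsilon_jT_0+z+o(1)$ and $2\epsilon\tau=2\epsilon_j\tau_0+\beta z+o(1)$, with a real constant $\beta$.

**Proposition 1.** *In either scan, for large $j$ the Floquet matrices $M_j(z)$ can be chosen holomorphic in $|z|<10$ and $J$-unitary for real $z$. Along a subsequence they satisfy, locally uniformly,*

$$
M_{++}\to e^{-iz}W_+,\qquad M_{--}\to e^{iz}W_-,\qquad \delta_j^{-1}M_{+-}\to e^{-\beta z}S, \tag{11}
$$

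*where $W_\pm$ are constant unitary matrices and $S\ne0$.*

**Lemma 1.** *Let $M_j(z)$ be any matrices with these properties, with $\delta_j\to0$. For real $z$, let $\Lambda_j(z)$ be the sum of the logarithms of the moduli of the eigenvalues outside the unit circle. On $[0,2\pi]$, both $\max\Lambda_j$ and the measure of $\{\Lambda_j>0\}$ are $\asymp\delta_j$.*

The proofs are in Appendices A and B. Neither requires the Floquet multipliers to be nondegenerate.

*Proof of Theorem 1.* We have $\Lambda_j/3\le T\gamma\le\Lambda_j$. By Proposition 1 for scan (i) and Lemma 1, every sequence $\epsilon_j\to\infty$ has a subsequence along which both quantities in the theorem are $\asymp\delta_j$. Their ratios to $\epsilon^\sigma e^{-2\tau\epsilon}$ therefore cannot tend to $0$ or $\infty$ along any sequence. ∎

### B. A bound valid for all initial states

**Theorem 2.** *Let $c_0\ge0$, $c\neq0$, and let $q$ be arbitrary. For all $\epsilon>0$,*

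$$
\gamma_{\max}(\epsilon)\le|c|\,\min\left\{1,\ \frac{16}{3}\,4^{-(\epsilon-6|c|)/(|q|+3|c|)}\right\}. \tag{12}
$$

*More generally, whenever $1\le R\le\frac23\sqrt{\epsilon/|c|}$,*

$$
\gamma_{\max}(\epsilon)\le\frac43|c|R^2\exp\left[-\int_1^R\frac{2\epsilon-3|c|r^2}{r(|q|+2|c|r)}\,dr\right]. \tag{13}
$$

These bounds do not contain $c_0$, which is much larger than $|c|$ in rubidium and sodium. The proof uses the following lemma, proved in Appendix C.

**Lemma 2.** *Consider*

$$
i\dot u=(\Omega+X)u+Yv,\qquad -i\dot v=(\Omega+\tilde X)v+\tilde Yu, \tag{14}
$$

*with a constant Hermitian matrix $\Omega\ge\epsilon$. For real $t$, let $X,\tilde X$ be Hermitian and $\tilde Y=Y^\dagger$. Suppose the four blocks are holomorphic in $|\mathrm{Im}\,t|\le y_0$, with norms at most $N(|\mathrm{Im}\,t|)$ for a nondecreasing function $N$. Then $\gamma\le N(0)$. If $\epsilon\ge9N(y_0)/4$, then also*

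$$
\gamma\le\frac43N(y_0)\exp\left[-\int_0^{y_0}\big(2\epsilon-3N(y)\big)dy\right].
$$

*Proof of Theorem 2.* We use the comoving frame of Ref. [6]. Let $i\dot U=(c\,\mathbf f\cdot\hat{\mathbf F}+Q-c)U$ with $U(0)=1$. Then $\zeta=U\zeta(0)$ and $\eta=(U^T)^{-1}\eta(0)$. Substitute $u\to Uu$ and $v\to(U^T)^{-1}v$. Use an orthonormal basis beginning with $\zeta(0)$ for $u$, and the conjugate basis for $v$.

The only terms containing $c_0$ are now $c_0(u_1+v_1)$ in the equations for $u_1$ and $v_1$. The spin interaction contributes

$$
X=c\,\Xi\tilde\Xi^T,\quad Y=c\,\Xi\Xi^T,\quad \tilde X=c\,\tilde\Xi\Xi^T,\quad \tilde Y=c\,\tilde\Xi\tilde\Xi^T ,
$$

where $\Xi$ has columns $U^{-1}\hat F_\nu\zeta$ and $\tilde\Xi(t)=\overline{\Xi(\bar t)}$. The first row of both matrices is $\mathbf f$.

Next substitute $u_1\pm v_1\to\kappa^{\pm1}(u_1\pm v_1)$, with $\kappa^4=\epsilon/(\epsilon+2c_0)\le1$. This gives Eq. (14) with

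$$
\Omega=\mathrm{diag}(\Omega_d,\epsilon,\epsilon),\qquad \Omega_d=\sqrt{\epsilon(\epsilon+2c_0)} .
$$

The first rows of $\Xi$ and $\tilde\Xi$ are multiplied by $\kappa$, which does not increase the norms.

Put $\mathcal K=\|U\|\,\|U^{-1}\|$, which equals 1 for real $t$. Since $|\xi\times\xi'|\le|\xi||\xi'|$ for complex vectors, both $\|\Xi\|$ and $\|\mathbf f\cdot\hat{\mathbf F}\|$ are at most $\mathcal K$. Scalar terms in the generator of $U$ do not affect $\mathcal K$. With $y=\mathrm{Im}\,t$, it follows that

$$
|\partial_y\ln\mathcal K|\le2\|c\,\mathbf f\cdot\hat{\mathbf F}+Q-q/2\|\le|q|+2|c|\mathcal K .
$$

Let $r'=r(|q|+2|c|r)$ with $r(0)=1$. The solution continues holomorphically, with $\mathcal K\le r(|y|)$, as long as $r$ is finite. Lemma 2 with $N=|c|r^2$ and $r(y_0)=R$ gives $\gamma\le|c|$ and Eq. (13).

For $\epsilon\ge9|c|$, take $R=2$. Jensen's inequality gives

$$
\int_1^2\frac{dr}{r(|q|+2|c|r)}\ge\frac{\ln2}{|q|+2|c|/\ln2}\ge\frac{\ln 2}{|q|+3|c|},
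$$

and Eq. (12) follows. For $\epsilon<9|c|$ the minimum in Eq. (12) equals 1. ∎

### C. Absence of a stable size

Theorem 1 leaves open the possibility that some short wavelengths are stable for all states at once. The next theorem excludes this.

**Theorem 3.** *Assume Eq. (9), and let $\tau_*$ be the infimum of $\tau$ over oscillating states. Then $\gamma_{\max}(\epsilon)>0$ for every sufficiently large $\epsilon$, and*

$$
\lim_{\epsilon\to\infty}\frac{\ln\gamma_{\max}(\epsilon)}{\epsilon}=-2\tau_*<0. \tag{15}
$$

*Proof.* The continuation in the preceding proof does not involve $c_0$ and shows that $\tau_*>0$.

Take an oscillating state with $T'(E_0)\ne0$. Proposition 1 for scan (ii), Lemma 1, and the subsequence argument give $\gamma_{\max}(\epsilon)\ge C\epsilon^\sigma e^{-2\tau_0\epsilon}$ for all large $\epsilon$, with $C>0$. The zeros of $T'$ are isolated, so $\tau_0$ can be taken arbitrarily close to $\tau_*$. This proves positivity and the lower bound in Eq. (15).

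For the upper bound fix $y_0<\tau_*$. With $\varpi=2\pi/T$, the Fourier series of Eq. (5) is [15]

$$
\rho_0(t)=\langle\rho_0\rangle+\frac{\varpi}{2cq}\sum_{l\ge1}\frac{l\varpi\cos(l\varpi t)}{\sinh(l\varpi\tau)} .
$$

For $|\mathrm{Im}\,t|\le y_0$ the summand is at most $C_1e^{-C_2l\varpi}$ in modulus, with positive constants depending only on $y_0$ and $\tau_*$. Hence $\rho_0$ is bounded in this strip, uniformly over oscillating states.

The linear equations (A1) below then bound $A$ and $B$, and Eq. (2) bounds $\zeta$ and $\eta$. By density and Montel's theorem, these bounds hold for all states. Lemma 2, applied to Eq. (7) with $\Omega=\epsilon$, gives $\gamma_{\max}=O(e^{-2y_0\epsilon})$. Now let $y_0\to\tau_*$. ∎

## V. Lowest bands when $q\gg|g_2|n$

The size criterion (1) is also violated by bands that are not exponentially weak. We calculate two of them in leading-order Floquet perturbation theory, for $f_z=0$ and $c\to0$ at fixed $q,c_0>0$. We assume that $\Omega_d/q$ is not an integer at the resonance considered, so that the density mode is off resonance.

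After a rotation about $z$, the state lies in the $xz$ plane, and perturbations in this plane decouple. There $\hat F_y$ and $Q$ act as $\hat s_1$ and $q(1-\hat s_3)/2$, where $\hat s_i$ are Pauli matrices. Let $(f,h)$ be the components of $U^{-1}\hat s_1\zeta$ parallel and perpendicular to $\zeta(0)$. Equation (14) becomes

$$
\begin{gathered}
i\dot u_s=\epsilon u_s+ch\,\delta F,\qquad i\dot u_d=\Omega_du_d+c\kappa f\,\delta F,\\
\delta F=\kappa f(u_d+v_d)+\bar hu_s+hv_s ,
\end{gathered}
$$

with the conjugate equations for $v_s$ and $v_d$.

Let $\rho$ be the mean of $\rho_0$ and $\mathbf S$ the Bloch vector of $\zeta(0)$. Averaging over the fast precession gives, up to a phase,

$$
U\simeq e^{i\omega t\hat s_3/2}\,e^{-ict\,\mathbf S\cdot\hat{\mathbf s}/2},\qquad \omega=q+c(2\rho-1).
$$

The second factor is absent from the high-field propagator of Ref. [6]. It changes the state only by a phase, but it acts nontrivially on perturbations. With a suitable time origin,

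$$
f\simeq2\sqrt{\rho(1-\rho)}\cos\omega t,\qquad h\simeq e^{-ict}\left[(1-\rho)e^{-i\omega t}-\rho e^{i\omega t}\right].
$$

Near $\epsilon=q$, the $e^{-2i\omega t}$ harmonic of $ch^2$ couples $u_s$ to $v_s$ with strength $c(1-\rho)^2$. The detuning is $\epsilon+c\langle|h|^2\rangle-\omega-c$. Inside the band, therefore,

$$
\gamma^2\simeq c^2(1-\rho)^4-\left[\epsilon-q-c+2c(1-\rho)^2\right]^2. \tag{16}
$$

At $\rho=0$ this is the exact result of Ref. [6] for the parallel state with $f_z=0$.

Near $\epsilon=2q$ the resonant harmonic is $e^{-4i\omega t}$. It is absent from $ch^2$ at order $c^2$. Indeed, the $e^{-2i\omega t}$ part of the interaction-picture Hamiltonian commutes with the $e^{-i\omega t}$ part of $\hat s_1(t)$, so $h$ has no $e^{-3i\omega t}$ term at order $c$.

The coupling thus comes from one iteration of the equations, in which each factor $h$, $\bar h$, or $f$ supplies its $e^{-i\omega t}$ part. The source $\delta F=hv_s$ produces the static responses

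$$
u_s=-\frac{ch\,\delta F}{\epsilon},\qquad v_s=-\frac{c\bar h\,\delta F}{\epsilon},\qquad u_d=v_d=-\frac{c\kappa f\,\delta F}{\Omega_d}.
$$

Reinserting them gives the coupling $2c^2\rho(1-\rho)^3[\epsilon^{-1}-(\epsilon+2c_0)^{-1}]$. There is consequently a band at $\epsilon=2q+O(c)$ with peak rate

$$
\gamma\simeq\frac{c^2}{q}\,\frac{c_0}{q+c_0}\,\rho(1-\rho)^3. \tag{17}
$$

For comparison, take the largest allowed $R$ in Eq. (13). At fixed $\epsilon/q$ this gives $\gamma_{\max}=O\big(q\,|c/q|^{\epsilon/q}\big)$. Equations (16) and (17) attain this order at $\epsilon\simeq q$ and $\epsilon\simeq2q$.

## VI. Condensates on a ring

On a thin ring of circumference $L$, the nonuniform modes have energies $l^2\epsilon_L$, where $l=1,2,\dots$ and $\epsilon_L=2\pi^2/mL^2$. We keep $c$, $c_0$, and $q$ fixed.

By Theorem 3, every sufficiently small ring has an initial state whose lowest nonuniform mode is unstable. For a fixed oscillating state, the unstable sizes accumulate at $L=0$ but become rare. Summing Theorem 1 over windows and over $l$ shows that the unstable values $\epsilon_L\ge\mathcal E$ have total measure $\asymp\mathcal E^\sigma e^{-2\tau\mathcal E}$.

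Theorem 2 gives a valid replacement for Eq. (1). We restore $\hbar$ and let $0<\hbar\gamma_0<|g_2|n$. No nonuniform mode of any initial state has a growth rate above $\gamma_0$ if

$$
L\le\frac{2\pi\hbar}{\sqrt{2m\left[6|g_2|n+(|q|+3|g_2|n)\log_4\dfrac{16|g_2|n}{3\hbar\gamma_0}\right]}} . \tag{18}
$$

By Theorem 3, the logarithmic dependence on $\gamma_0$ is optimal up to its coefficient.

### A. Rubidium

The scattering lengths used in Ref. [6] give $g\approx-216$, so $\sigma=0$. The band (16) respects Eq. (1), but the band (17) lies at $L\simeq\lambda/\sqrt2$. For $|c|\ll q\ll c_0$ its largest rate is $27c^2/256q$, reached at $\rho=1/4$.

### B. Sodium

Here $g\approx31.4$ and $\sigma\approx11.4$. Equation (1) corresponds to $\epsilon=q$, and the first band already extends beyond it. At $\epsilon=q+\Delta$ with $0\le\Delta<c$, maximizing Eq. (16) over $\rho$ gives

$$
\gamma\simeq(c-\Delta)/\sqrt3 .
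$$

Just below the size $\lambda$, this is more than half the largest rate allowed by Theorem 2. For the transversely magnetized state, $\rho=1/2$, the band is $c/4<\Delta<3c/4$. This disagrees with the numerical conclusion of Ref. [6] that this state respects Eq. (1) at high field.

## VII. Conclusions

In a nonzero field there is no size below which a homogeneous spin-1 condensate is linearly stable for all initial states. Every oscillating state has instability bands at arbitrarily short wavelengths, with strength given by Eq. (10). The worst-case growth rate is positive at every sufficiently short wavelength and has the exact exponential decay (15). What can be guaranteed for all states is slow growth, and Eq. (18) gives a sufficient size for it.

The results concern the linearized mean-field equations. The constants in Theorem 1 and the energies above which Theorems 1 and 3 apply have not been evaluated. These two theorems also leave open the ratios $g_0/g_2=-1$ and $-5/4$.

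## Appendix A: Asymptotics of the Floquet matrix

We prove Proposition 1, first for real $z$. Complex $z$ is treated in the last step.

### 1. The orbit near a pole

Equation (2) implies

$$
i\dot A=2(q-c)A-2q\zeta_z^2,\qquad i\partial_t(\zeta_z^2)=-2c\rho_0A, \tag{A1}
$$

and the conjugate equations for $B$ and $\eta_z^2$. These are linear for given $\rho_0$, and Eq. (2) is linear for given $A,B$. Hence $\zeta$ and $\eta$ are holomorphic in the closed strip $|\mathrm{Im}\,t|\le\tau$, except at the poles of $\rho_0$.

Put $s=t-i\tau$. By Eq. (5), $2cq\rho_0=-s^{-2}+O(1)$, and this function is even in $s$. By Eq. (A1), $\mathcal Y=e^{i(q-c)t}A$ satisfies

$$
\ddot{\mathcal Y}+[(q-c)^2+4cq\rho_0]\mathcal Y=0 .
$$

The exponents at $s=0$ are $-1$ and $2$, and parity excludes logarithms. The same holds for $B$. Equation (3) gives $c^2AB=s^{-2}+O(1)$, so both $A$ and $B$ have simple poles. For some $\alpha\ne0$,

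$$
cA=\frac\alpha s+O(1),\qquad cB=\frac1{\alpha s}+O(1),\qquad 2cq\,\zeta_z^2=\frac{i\alpha}{s^2}+O(s^{-1}). \tag{A2}
$$

Thus $\zeta_z$, and likewise $\eta_z$, has a simple pole.

### 2. The Bogoliubov equations near the pole

For small $s\ne0$, the vector $\mathbf e=\mathbf f/f$ satisfies $\mathbf e\cdot\mathbf e=1$, $\mathbf e\cdot\zeta=\mathbf e\cdot\eta=0$, and $e_z=f_z/f=O(s)$. Define

$$
(a,b,d)=(\eta\cdot u,\ \zeta\cdot u/\alpha,\ \mathbf e\cdot u),\qquad
(\tilde a,\tilde b,\tilde d)=(\zeta\cdot v,\ \alpha\,\eta\cdot v,\ \mathbf e\cdot v).
$$

The inverse transformation is

$$
u=\frac{(\alpha Bb-a)\zeta+(Aa-\alpha b)\eta}{AB-1}+d\,\mathbf e. \tag{A3}
$$

Equations (2) and (7) give, exactly,

$$
\begin{aligned}
i\dot a&=\epsilon a+(c_0+c)(a+\tilde a)-c\alpha Bb-cA\tilde b/\alpha,\\
i\dot b&=(\epsilon+2q-2c)b+[c_0A(a+\tilde a)-2q\zeta_zu_z]/\alpha,\\
i\dot d&=(\epsilon+q)d-cA\tilde d-qe_zu_z+i\dot{\mathbf e}\cdot u .
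\end{aligned}
$$

The other three equations follow by exchanging $(\zeta,A,u)$ with $(\eta,B,v)$ and replacing $(i,\alpha)$ by $(-i,1/\alpha)$.

By Eqs. (A2) and (A3), $2q\zeta_zu_z=\alpha(ib-a)/s$ plus terms with bounded coefficients. Also $\dot{\mathbf e}\cdot\mathbf e=0$, while $\dot{\mathbf e}\cdot\zeta=-iqe_z\zeta_z$ and $\dot{\mathbf e}\cdot\eta=iqe_z\eta_z$ are bounded. Hence $a$ and $b$ enter the equation for $d$ with coefficients $O(s)$. The vector

$$
\chi=(s^{1/2}a,\ s^{1/2}b,\ d;\ s^{1/2}\tilde a,\ s^{1/2}\tilde b,\ \tilde d)
$$

therefore obeys

$$
\dot\chi=\left[-i\epsilon J+\mathcal N/s+\mathcal R(s)\right]\chi, \tag{A4}
$$

where $\mathcal R$ is independent of $\epsilon$ and holomorphic in $s^{1/2}$ at zero. The upper blocks of $\mathcal N$ are

$$
\mathcal N_{++}=\begin{pmatrix}\frac12&i&0\\-i(g+1)&-\frac12&0\\0&0&0\end{pmatrix},\qquad
\mathcal N_{+-}=\begin{pmatrix}0&i&0\\-ig&0&0\\0&0&i\alpha\end{pmatrix}.
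$$

The replacement $(i,\alpha)\to(-i,1/\alpha)$ gives $\mathcal N_{--}$ and $\mathcal N_{-+}$. Both diagonal blocks have the eigenvalues $0,\pm\mu/2$, which are distinct because $g\ne-5/4$. We write $\mathcal N_d=\mathrm{diag}(\mathcal N_{++},\mathcal N_{--})$.

### 3. Exact solution at the pole

We use two standard tools.

* *Averaging.* If $\mathcal O$ is the off-diagonal part of the generator, the substitution $\chi\to(1+J\mathcal O/2i\epsilon)\chi$ cancels it. The remainder is $O(1/\epsilon)$ where the coefficients are regular, and $O(1/\epsilon|s|^2)$ in Eq. (A4).
* *Levinson's theorem* [16]. Consider $\chi'=[D(x)+D_1(x)]\chi$ on a half-line. Let $D$ be diagonal, each $\mathrm{Re}(D_{ii}-D_{jj})$ of constant sign, and $D_1$ integrable. Then there is a fundamental matrix $[1+o(1)]\exp\int D$.

With $x=\epsilon s$, Eq. (A4) tends to

$$
\chi'=(-iJ+\mathcal N/x)\chi. \tag{A5}
$$

The two tools give fundamental matrices $\Psi_{L,R}=[1+o(1)]e^{-iJx}|x|^{\mathcal N_d}$ as $x\to\mp\infty$. Continuation below $x=0$ defines a constant matrix $\mathcal C$ by $\Psi_L=\Psi_R\mathcal C$. We claim that

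$$
\left\|\epsilon^{\mathcal N_{++}}\,\mathcal C_{+-}\,\epsilon^{-\mathcal N_{--}}\right\|\asymp\epsilon^\sigma. \tag{A6}
$$

The upper bound is immediate. For the lower bound, it suffices to show that the $v$ solution $e^{ix}|x|^{-\mu/2}$ at $-\infty$ acquires a nonzero $u$ component $e^{-ix}x^{\mu/2}$ at $+\infty$. The corresponding entry in Eq. (A6) is then a nonzero multiple of $\epsilon^\mu$.

Set $d=\tilde d=0$. With the factor $x^{1/2}$ removed, Eq. (A5) reads

$$
ia'=a-\frac{b+\tilde b}{x},\qquad i(xb)'=xb+g(a+\tilde a)+a,
$$

together with the two partner equations. These are solved by

$$
a,\tilde a=\frac{p\pm ip'}2,\qquad b,\tilde b=\frac{y+p\pm iy'}{2x},
$$

provided that

$$
y''+y=-2(g+1)p,\qquad x^2(p''+p)=2(y+p). \tag{A7}
$$

Let $\phi$ solve

$$
x(\phi''+\phi)=\phi'-i\mu\phi, \tag{A8}
$$

and put $y=\phi'+i\mu\phi$ and $p=-2\phi/x$. Differentiation and Eq. (A8) give

$$
y''+y=\frac{(\mu^2-1)\phi}{x},\qquad x^2(p''+p)=2\phi'+2i\mu\phi-\frac{4\phi}{x}.
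$$

Since $\mu^2-1=4(g+1)$, these are Eqs. (A7).

Equation (A8) reduces to Kummer's equation. In terms of Tricomi's function $\mathsf U$, one solution is

$$
\phi=e^{ix}\xi^2\,\mathsf U\!\left(\tfrac{\mu+3}2,3,\xi\right),\qquad \xi=-2ix .
$$

Take $\arg\xi=\pi/2$ for $x<0$. Then $\phi\sim e^{ix}\xi^{(1-\mu)/2}$ at $-\infty$, and $\chi$ is the required $v$ solution.

Passing below the origin increases $\arg\xi$ to $3\pi/2$. By Eqs. 13.2.12 and 13.7.2 of Ref. [15], $\phi$ then consists of a term of order $e^{ix}x^{(1-\mu)/2}$ and the term

$$
\frac{-2\pi i}{\Gamma\!\left(\frac{\mu-1}2\right)\Gamma\!\left(\frac{\mu+3}2\right)}\;e^{-ix}\left(2xe^{-i\pi/2}\right)^{(1+\mu)/2}\left[1+O(x^{-1})\right].
$$

For $\mathrm{Re}\,\mu\ge0$, the coefficient vanishes only at $\mu=1$, that is, at $g=-1$. Hence $x^{1/2}a$ is asymptotic to a nonzero multiple of $e^{-ix}x^{\mu/2}$. This proves Eq. (A6).

### 4. Propagation past the pole

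Let $\mathcal T$ be the propagator of Eq. (7) from $i\tau-T/2$ to $i\tau+T/2$. We take a horizontal path with a lower semicircle of radius $s_1=x_0/\epsilon$ around the pole. Fix a small $s_0>0$ and consider three regions.

For $|s|\ge s_0$, averaging shows that the propagator is block diagonal up to $O(1/\epsilon)$.

For $s_1\le|s|\le s_0$, the block-diagonal part of Eq. (A4) has a fundamental matrix $e^{-i\epsilon Js}[1+o(1)]|s|^{\mathcal N_d}$ as $s\to0$ on each side. This is Levinson's theorem in the variable $-\ln|s|$. Its propagator between $s'$ and $s$ is therefore bounded by a constant times $\max(|s/s'|,|s'/s|)^{\sigma/2}$. The averaging remainder has integral $O(1/x_0)$. By Gronwall's inequality, the true propagator on each side differs from the block-diagonal one by $O(s_1^{-\sigma/2}/x_0)$.

On the semicircle, at fixed $x_0$, the propagator tends to $\Psi_R(x_0)\,\mathcal C\,\Psi_L(-x_0)^{-1}$, whose norm is $O(x_0^\sigma)$.

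The product of the norm bounds is $O(s_1^{-\sigma}x_0^\sigma)=O(\epsilon^\sigma)$. We multiply the factors, let $\epsilon\to\infty$, and then let $x_0\to\infty$. The result is

$$
\mathcal T=e^{-i\epsilon JT/2}\,C_R\,\epsilon^{\mathcal N_d}\,\mathcal C\,\epsilon^{-\mathcal N_d}\,C_L\,e^{-i\epsilon JT/2}+o(\epsilon^\sigma). \tag{A9}
$$

The matrices $C_{L,R}$ are invertible, block diagonal, and independent of $\epsilon$. The two exponential factors cancel in the $+-$ block.

### 5. Choice of basis

Let $t_0=-T/2$. Let $D_\pm(t)$ solve $\dot D_\pm=\mp i\mathcal H_{\pm\pm}D_\pm$ with $D_\pm(t_0)=1$. These matrices are unitary for real $t$.

Define three solutions $\Phi_+$ by the data $(u,v)=(e^{-\epsilon\tau}D_+,0)$ at $t_0-i\tau$. Define three more, $\Phi_-$, by $(u,v)=(0,e^{-\epsilon\tau}D_-)$ at $t_0+i\tau$. Factor out $e^{\mp i\epsilon(t-t_0)}$ and integrate along the vertical segment between these points. The initially vanishing block has a Volterra kernel of modulus $e^{-2\epsilon|t-t'|}$, so it remains $O(1/\epsilon)$. On this segment,

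$$
\Phi=(\Phi_+,\Phi_-)=\left[\mathrm{diag}(D_+,D_-)+O(1/\epsilon)\right]e^{-i\epsilon J(t-t_0)}. \tag{A10}
$$

The constant $\Phi_+(\bar t)^\dagger J\Phi_-(t)$ vanishes, as is seen at $t=t_0+i\tau$. The Gram matrices $\pm\Phi_\pm^\dagger J\Phi_\pm$ at $t_0$ are $1+O(1/\epsilon)$. Multiplying $\Phi_\pm$ by their inverse square roots makes $M$ $J$-unitary and preserves Eq. (A10).

Evaluate Eq. (8) at $t_0$. Averaging on the real axis gives the first two limits in Eq. (11), along a subsequence on which $e^{i\epsilon_jT_0}$ converges.

Now evaluate Eq. (8) at $t_1=t_0+i\tau$, where it reads $M=\Phi(t_1)^{-1}\mathcal V^{-1}\mathcal T\Phi(t_1)$. Equations (A9) and (A10) give

$$
M_{+-}=e^{-2\epsilon\tau}\left[C'\,\epsilon^{\mathcal N_{++}}\,\mathcal C_{+-}\,\epsilon^{-\mathcal N_{--}}\,C''+o(\epsilon^\sigma)\right],
$$

with $C'$ and $C''$ invertible. By Eq. (A6), a further subsequence gives the third limit, with $S\ne0$.

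### 6. Complex $z$

The roots of $P$ are simple. Hence $T$, $\tau$, $\mathcal V$, the orbit away from its poles, and the Frobenius expansions of step 1 are holomorphic in $E$ near $E_0$. So are $\alpha$ and $\mathcal R$, while $\mathcal N_d$ does not depend on $E$.

For $|z|<10$, use the same paths with their endpoints continued analytically. In both scans $\mathrm{Im}\,\epsilon=O(1)$, and $T-T_0$ and $\tau-\tau_0$ are $O(1/\epsilon_j)$. The moduli of all exponentials above therefore change by bounded factors, and the estimates hold uniformly.

The Gram matrices continue as $\pm\Phi_\pm(\bar z)^\dagger J\Phi_\pm(z)$. Thus $M_j(z)$ is holomorphic, and Eq. (11) holds locally uniformly. ∎

## Appendix B: Widths and heights of the bands

We prove Lemma 1, omitting the index $j$. Diagonalize $W_\pm$ by constant unitary matrices. The ratios of the eigenvalues of $e^{-iz}W_+$ to those of $e^{iz}W_-$ are then $e^{-2i(z-z_{lk})}$, with real $z_{lk}$. We call the points $z_{lk}+\pi\mathbb Z$ resonant.

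Analytic continuation gives $M(\bar z)^\dagger JM(z)=J$. Its off-diagonal block implies

$$
\delta^{-1}M_{-+}\to e^{-\beta z}W_-S^\dagger W_+ . \tag{B1}
$$

*Upper bounds.* For real $z$, let $G_\pm$ be the unitary polar factors of $M_{\pm\pm}$. Then $M=\mathrm{diag}(G_+,G_-)+O(\delta)$, so $\Lambda=O(\delta)$.

An eigenvector $(u,v)$ whose eigenvalue is off the unit circle has $|u|=|v|$, by $J$-unitarity. Hence $G_+$ and $G_-$ then have eigenvalues within $O(\delta)$ of each other. The limits (11) may be differentiated, so the eigenphases of $G_\pm$ move with velocities $\mp1+o(1)$. The set $\{\Lambda>0\}$ therefore has measure $O(\delta)$.

*Lower bounds.* Choose an interval $I\subset[0,2\pi]$ of length greater than $\pi$ with nonresonant endpoints. Consider the rectangle $\mathrm{Re}\,z\in I$, $|\mathrm{Im}\,z|\le1$, and write $y=\mathrm{Im}\,z$. Since $M^\dagger JM-J$ vanishes at $y=0$, convergence of the derivatives gives, uniformly,

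$$
\frac{M^\dagger JM-J}{y}\to\mathrm{diag}\left(\frac{e^{2y}-1}{y},\ \frac{1-e^{-2y}}{y}\right)>0 .
$$

For large $j$ and $y\ne0$, no eigenvalue can therefore lie on the unit circle. By continuity from $y=\pm1$, three lie outside it and three inside.

Let $\Pi(z)$ be the product of those outside for $y>0$, and of those inside for $y<0$. It is holomorphic and nonzero in each half-rectangle and continuous up to $I$. It also satisfies $\Pi(\bar z)=1/\overline{\Pi(z)}$. Thus

$$
\Pi(x+i0)/\Pi(x-i0)=e^{2\Lambda(x)} . \tag{B2}
$$

On the boundary of the rectangle, the limiting spectra of the diagonal blocks are disjoint. The equation for an invariant graph,

$$
M_{-+}+M_{--}Z=ZM_{++}+ZM_{+-}Z,
$$

therefore has a solution $Z=O(\delta)$ there, by contraction. We have $\Pi=\det(M_{++}+M_{+-}Z)$ on the horizontal sides, and by continuity on the vertical sides as well. Solving for $Z$ to first order with Eq. (B1) gives, on the boundary,

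$$
\begin{aligned}
\ell(z)\equiv\ln\frac{\Pi}{\det M_{++}}&=\mathrm{tr}\,(M_{++}^{-1}M_{+-}Z)+O(\delta^4)\\
&=\delta^2\sum_{l,k}\frac{|S_{lk}|^2e^{-2\beta z}}{e^{-2i(z-z_{lk})}-1}+o(\delta^2).
\end{aligned}
$$

Continue this branch of $\ell$ into each half-rectangle. Its jump across $I$ is continuous and vanishes at the endpoints, so by Eq. (B2) it equals $2\Lambda$. Cauchy's theorem and the residues of the last expression give

$$
\int_I\Lambda\,dx=-\frac12\oint\ell\,dz=\frac\pi2\,\delta^2\sum_{l,k}|S_{lk}|^2\sum_{x\in I\cap(z_{lk}+\pi\mathbb Z)}e^{-2\beta x}+o(\delta^2).
$$

Every inner sum is nonempty and $S\ne0$, so the integral is $\asymp\delta^2$. It is at most the product of $\max\Lambda$ and the measure of $\{\Lambda>0\}$. Each of these is $O(\delta)$, so each is $\asymp\delta$. ∎

## Appendix C: Exponential bound on the growth rate

We prove Lemma 2. For real $t$, Eq. (14) gives $\partial_t|w|^2\le2\|Y\|\,|w|^2$. Hence $\gamma\le N(0)$.

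A graph $v=Zu$ is invariant if $\dot Z=iF(t,Z)$, where

$$
F=(\Omega+\tilde X)Z+Z(\Omega+X)+\tilde Y+ZYZ .
$$

Write $t=x+iy$. For each real $x$, solve $\partial_yZ=-F$ upward from $Z=0$ at $y=-y_0$. Then

$$
\partial_y\|Z\|\le-2\epsilon\|Z\|+N(1+\|Z\|)^2 .
$$

Since $\epsilon\ge9N/4$, it follows that $\|Z\|\le1/2$.

Let $\mathcal D=\partial_xZ-iF$ be the defect. Because $F$ is holomorphic in $t$ and $Z$,

$$
\partial_y\mathcal D=-(\Omega+\tilde X+ZY)\mathcal D-\mathcal D(\Omega+X+YZ),
$$

with $\mathcal D=-i\tilde Y$ at $y=-y_0$. On the real axis, therefore,

$$
\|\mathcal D\|\le N(y_0)\exp\left[-\int_0^{y_0}(2\epsilon-3N)\,dy\right].
$$

For real $t$ substitute $w\to\mathcal Bw$, where

$$
\mathcal B=\begin{pmatrix}1&Z^\dagger\\Z&1\end{pmatrix}
\begin{pmatrix}(1-Z^\dagger Z)^{-1/2}&0\\0&(1-ZZ^\dagger)^{-1/2}\end{pmatrix}.
$$

This matrix is $J$-unitary, and it and its inverse are uniformly bounded. The substitution therefore preserves both the growth rate and the Hermitian structure of the equations. The lower-left block of the new generator is

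$$
-(1-ZZ^\dagger)^{-1/2}\,\mathcal D\,(1-Z^\dagger Z)^{-1/2},
$$

whose norm is at most $\frac43\|\mathcal D\|$. The first estimate of this appendix, applied to the new system, completes the proof. ∎
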